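\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Grp}{\mathcal{G}}
\newcommand{\Sub}{\mathcal{H}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\Gf}{\mathsf{G}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ee}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}

\title{Persistence Diagrams of Periodic Filtrations in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
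We extend the periodic barcode of Edelsbrunner and Heiss from degree zero to rational homology in every degree. The resulting diagram is independent of the unit cell, is computable in polynomial time in each fixed dimension, and is bottleneck stable even between periodic functions that share no lattice.
\end{abstract}

\section{Introduction}

A crystal is modeled by a set of points in $\R^d$ that is invariant under a lattice $\Lambda$. Grow a ball around each point. Components merge, loops form and fill in, and each event is repeated throughout space. To get a finite \emph{persistence diagram} \cite{CSEH}, one imposes periodic boundary conditions. That is, one picks a sublattice $L\subseteq\Lambda$, or \emph{supercell}, and computes in the torus $\R^d/L$. The answer depends on $L$. Taking the smallest cell does not help, since an arbitrarily small displacement of the points can double it. Doubling the cell doubles the number of cavities, may or may not double the number of layers and channels, and leaves a connected framework connected. One can divide by the volume and pass to a limit, as in \cite{HST}, but this erases the layers, the channels, and the frameworks.

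Edelsbrunner and Heiss \cite{EH} solved this problem in degree zero. They attach to each component of the quotient a \emph{shadow monomial} in a variable $R$, which estimates how many of its lifts meet a ball of radius $R$. From these they build a barcode with signed real multiplicities. It is independent of the cell, it can be computed quickly, and it is stable in a Wasserstein distance with a constant that depends on the complex. Their construction is tied to connected components, and it leaves open the problem of doing the same in higher degrees. Onus and Robins \cite{OR} study the higher homology of an unfiltered periodic complex, and Onus and Skraba \cite{OS} study persistence when there is one direction of periodicity. To our knowledge, the problem has remained open already for loops in $\R^3$.

We solve it using an idea of Patel \cite{Pat} and of McCleary and Patel \cite{MP}. They take the persistence diagram to be the M\"obius inversion of a rank function with values in a partially ordered abelian group. In \cite{MP}, positivity of this diagram leads to bottleneck stability, with no decomposition into intervals. Their group is a Grothendieck group. For finitely generated $\Q[\Lambda]$-modules, that group is $\Z$ and sees only the term proportional to the volume. We use instead a group with one generator for each linear subspace of $\R^d$, ordered so that a negative term is allowed when a faster growing positive term dominates it. In this order, the signed barcode of \cite{EH} becomes positive.

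In every degree, we obtain a single diagram that encodes exactly the diagrams of all sufficiently divisible supercells (Theorem~\ref{thm:diagram}). It is independent of the cell, and it specializes to the barcode of \cite{EH} in degree zero (Proposition~\ref{prop:zero}). For fixed $d$, it is computable in polynomial time (Theorem~\ref{thm:compute}). It is bottleneck stable with constant one, and this remains true for two functions with incommensurable lattices, where there is no torus on which to compare them (Theorem~\ref{thm:main}). The existence of the rank function rests on the structure of torsion points on subvarieties of a torus \cite{Lau}. We learned this method from Sarnak and Adams \cite{SA}, who used it to show that the Betti numbers of the covers given by $L=n\Lambda$ are polynomials in $n$ with periodic coefficients. For a common lattice, our stability argument follows \cite{MP}, which builds on \cite{CSEH} and \cite{CdSGO}.

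The theory has limits. It describes periodic boundary conditions, so it counts cycles that wrap around the torus, and we make no claim about windows with a free boundary. Our algorithm is far slower than the one available in degree zero. Finally, the coefficients must have characteristic zero. Example~\ref{ex:charp} shows that Theorem~\ref{thm:diagram} is false in every positive characteristic.

\section{Periodic Modules}

Fix a dimension $d\geq1$ and a degree $k\geq 0$. Homology is taken with coefficients in $\Q$. A \emph{lattice} is a discrete subgroup of $\R^d$ of rank $d$, so a sublattice always has finite index. For a discrete subgroup $\Gamma$ of any rank, $\vol\Gamma$ is its covolume in its linear span $\R\Gamma$, and $\vol 0=1$. A statement holds for \emph{deep} $L\subseteq\Lambda$ if it holds for all sublattices $L$ of some fixed sublattice of $\Lambda$. Finitely many such statements hold simultaneously for deep $L$.

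\begin{defn}
A \define{periodic complex} is a CW complex $K$ with a cellular action of a lattice $\Lambda$ that permutes the cells freely with finitely many orbits. A \define{filter} is a $\Lambda$-invariant real function $f$ on the cells such that $f(\sigma)\leq f(\sigma')$ whenever $\sigma$ meets the closure of $\sigma'$. We write $K_t$ for the subcomplex of cells with value at most $t$.
\end{defn}

\begin{defn}
The \define{periodic module} of a filter is the family $\Ff=(\Ff_L)$ of persistence modules
$$\Ff_L(t):=\Hf_k(K_t/L)$$
indexed by the sublattices $L\subseteq\Lambda$. Any family that is isomorphic to this one, member by member, is also called a periodic module over $\Lambda$. The finite set $S$ of values of the filter is a \define{critical set} for $\Ff$.
\end{defn}

Each $\Ff_L$ is finite dimensional, vanishes below $\min S$, and changes only at the points of $S$. A periodic module over $\Lambda$ restricts to a periodic module over any sublattice.

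We call a continuous $\Lambda$-periodic function $f:\R^d\to\R$ \emph{tame} if the persistence modules $\Hf_k\big(f^{-1}(-\infty,t]/L\big)$ form a periodic module. For example, a function that is linear on the simplices of a periodic triangulation is tame, by its lower star filter. The distance to a periodic point set, meaning a nonempty finite union of cosets of $\Lambda$, is also tame. Here $K$ is the \v{C}ech complex at the covering radius, filtered by radius. The comparison maps in the functorial nerve theorem \cite{BKRR} commute with $\Lambda$, so they induce isomorphisms on the homology of the quotients.

Two persistence modules are $\ee$-interleaved \cite{CCGGO} if there are natural maps in both directions that raise the parameter by $\ee$ and whose composites are the structure maps. Two periodic modules $\Ff$ and $\Gf$ over $\Lambda$ are \emph{$\ee$-interleaved} if $\Ff_L$ and $\Gf_L$ are $\ee$-interleaved for every $L$.

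\begin{prop}[Interpolation]\label{prop:interp}
Let $f$ and $g$ be filters on $K$. Then $(1-t)f+tg$ is a filter for each $t\in[0,1]$. If $\Ff^t$ is its periodic module, then $\Ff^s$ and $\Ff^t$ are $|s-t|\,\|f-g\|_\infty$-interleaved.
\end{prop}
\begin{proof}
The inequalities defining a filter are preserved by convex combinations. The interleavings are induced by inclusions of sublevel complexes.
\end{proof}

\section{Persistence Diagrams}

Consider a periodic family of parallel copies of a subspace $W$. The number of copies seen in $\R^d/L$ is proportional to the covolume of the projection of $L$ along $W$. Our multiplicities are linear combinations of these covolumes.

\begin{defn}
The \define{growth group} $\Grp$ is the real vector space with one basis element $e_W$ for each linear subspace $W\subseteq\R^d$. The \define{support} of $x=\sum x_We_W$ is the finite set of $W$ with $x_W\neq0$. Its minimal members under inclusion are the \define{leading subspaces} of $x$. We write $x\succeq0$ if $x_W>0$ for every leading subspace $W$, and $x\preceq y$ if $y-x\succeq 0$.
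\end{defn}

\begin{lem}\label{lem:ideal}
The relation $\preceq$ is a translation invariant partial order. If $0\preceq y\preceq z$, then each subspace in the support of $y$ contains a subspace in the support of $z$.
\end{lem}
\begin{proof}
Let $x,y\succeq0$, and let $W$ be minimal in the union of their supports. Then $x_W,y_W\geq0$ and one of them is positive. These $W$ are therefore exactly the leading subspaces of $x+y$, and $x+y\succeq0$. This gives transitivity, and taking $x=z-y$ gives the second claim. Antisymmetry holds because a nonzero element has a leading subspace.
\end{proof}

A subspace is \emph{rational} for $\Lambda$ if it is spanned by vectors of $\Lambda$. Let $\Grp_\Lambda\subseteq\Grp$ be spanned by the $e_W$ with $W$ rational, and let $\pi_W$ be the orthogonal projection with kernel $W$. We evaluate elements of $\Grp_\Lambda$ on sublattices $L\subseteq\Lambda$ by setting
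$$e_W(L):=\vol \pi_W(L)=\frac{\vol L}{\vol(L\cap W)}$$
and extending linearly. For sublattices $L\subseteq L_0$, we have
\begin{equation}\label{eq:index}
\frac{e_W(L)}{e_W(L_0)}=\big[\pi_W(L_0):\pi_W(L)\big]=\big[L_0:L+(L_0\cap W)\big].
\end{equation}

\begin{lem}[Order Lemma]\label{lem:order}
Let $x\in\Grp_\Lambda$. If $x\succeq0$ and $x\neq0$, then $x(L)>0$ for deep $L$. If $x(L)\geq0$ for deep $L$, then $x\succeq0$. In particular, $x$ is determined by its values on deep $L$.
\end{lem}
\begin{proof}
Let $W\subsetneq W'$ be rational and let $L\subseteq n\Lambda$. Then
$$\frac{e_W(L)}{e_{W'}(L)}=\vol\pi_W(L\cap W')\geq n\vol\pi_W(\Lambda\cap W').$$
Every other member of the support of $x$ properly contains a leading subspace. So if the leading coefficients are positive, they outweigh the remaining terms once $n$ is large. This proves the first claim.

Now suppose $x(L)\geq0$ for all $L\subseteq L_0$, and let $U$ be a leading subspace of $x$. For a prime $p$, let $L_p:=(L_0\cap U)+pL_0$. The group $L_0/\big((L_0\cap U)+(L_0\cap W)\big)$ has rank $d-\dim(U+W)$ and has no $p$-torsion when $p$ is large. By Equation~\ref{eq:index}, for all large $p$,
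$$x(L_p)=\sum_W x_W\,e_W(L_0)\,p^{\,d-\dim(U+W)}.$$
No other member of the support is contained in $U$, so the term $W=U$ has strictly the largest exponent. Hence $x_U>0$. For the last claim, apply this to both $x$ and $-x$ when $x$ vanishes on deep $L$.
\end{proof}

The group $\Grp$ is of the Hahn type studied in \cite{CHH}. The next lemma says that, as far as finitely many inequalities are concerned, it looks like $\R^n$ with the coordinatewise order. This property is familiar from dimension groups \cite{EHS}.

\begin{lem}\label{lem:basis}
Let $\mathcal W$ be a finite set of subspaces, and let $X$ be a finite set of elements $x\succeq0$ supported in $\mathcal W$. Then the span of $\{e_W\}_{W\in\mathcal W}$ has a basis of elements $u_W\succeq0$ in which every $x\in X$ has nonnegative coordinates.
\end{lem}
\begin{proof}
Let $N$ be the nilpotent operator that sends $e_W$ to the sum of the $e_{W'}$ with $W\subsetneq W'\in\mathcal W$. For $t>0$, let $u_W:=(1-tN)e_W\succeq0$. Since $(1-tN)^{-1}=\sum_j t^jN^j$, the $u_W$-coordinate of $x$ is
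$$\sum_{j\geq0}\ \sum_{W_0\subsetneq\cdots\subsetneq W_j=W}t^j\,x_{W_0},$$
where the chains lie in $\mathcal W$. Among the chains with $x_{W_0}\neq0$, the longest ones start at leading subspaces of $x$. So this polynomial in $t$ is zero or has a positive top coefficient. Take $t$ large.
\end{proof}

Let $\Dgm$ be the set of intervals $I=[a,b)$ with $a\in\R$ and $a<b\leq\infty$. For $J=[a',b')$, write $|I|:=b-a$ and $\|I-J\|:=\max\{|a-a'|,|b-b'|\}$, where $|\infty-\infty|=0$.

\begin{defn}
A \define{persistence diagram} is a finitely supported map $Y:\Dgm\to\Grp$ with $Y(I)\succeq0$ for all $I$. An \define{$\ee$-matching} between $Y_1$ and $Y_2$ is a finitely supported map $\gamma:\Dgm\times\Dgm\to\Grp$ such that
\begin{itemize}
\item $\gamma(I,J)\succeq0$, and $\gamma(I,J)=0$ unless $\|I-J\|\leq\ee$;
\item $\sum_J\gamma(I,J)\preceq Y_1(I)$, with equality if $|I|>2\ee$;
\item $\sum_I\gamma(I,J)\preceq Y_2(J)$, with equality if $|J|>2\ee$.
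\end{itemize}
The \define{bottleneck distance} $d_B(Y_1,Y_2)$ is the infimum of all $\ee$ for which an $\ee$-matching exists.
\end{defn}

This is the notion of \cite{MP}, with the diagonal left implicit and with the entries of $\gamma$ required to be nonnegative. An $\ee$-matching is also an $\ee'$-matching for $\ee'\geq\ee$. Since supports are finite, diagrams at distance zero are equal.

\begin{prop}\label{prop:triangle}
The bottleneck distance satisfies the triangle inequality.
\end{prop}
\begin{proof}
Let $\gamma$ be an $\ee$-matching between $Y_1$ and $Y_2$, and let $\gamma'$ be an $\ee'$-matching between $Y_2$ and $Y_3$. Apply Lemma~\ref{lem:basis} to their entries and to the differences between the two sides of their defining inequalities. In each coordinate we then have matchings between diagrams of nonnegative real numbers. Define, one coordinate at a time,
$$\gamma''(I,I'):=\sum_{J:\,Y_2(J)\neq0}\frac{\gamma(I,J)\,\gamma'(J,I')}{Y_2(J)}.$$
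This is nonnegative and vanishes unless $\|I-I'\|\leq\ee+\ee'$. Moreover,
$$\sum_{I'}\gamma''(I,I')\leq\sum_J\gamma(I,J)\leq Y_1(I).$$
If $|I|>2(\ee+\ee')$, then every $J$ with $\gamma(I,J)\neq0$ has $|J|>2\ee'$, so both inequalities are equalities. The condition at $Y_3$ is symmetric. Because the basis elements are positive, the coordinates assemble into an $(\ee+\ee')$-matching with values in $\Grp$.
\end{proof}

\begin{defn}
Let $\nu_j$ be the volume of the unit ball in $\R^j$. The \define{shadow} is the linear map $\sh:\Grp\to\R[R]$ with $\sh(e_W)=\nu_jR^j$, where $j=d-\dim W$.
\end{defn}

Order $\R[R]$ by the sign of the top coefficient. The subspaces of least dimension in a support are leading, so $\sh$ preserves order and sends $\ee$-matchings to $\ee$-matchings. Every upper bound on $d_B$ below therefore holds for shadows too.

\section{Diagram of a Periodic Module}

Choose a basis to identify $\Lambda$ with $\Z^d$, and choose one oriented cell in each orbit of $K$. The boundary maps of $K$ become matrices over the Laurent polynomial ring $\Z[\Lambda]$. Let $n\geq1$ be the number of orbits, and let $h\geq1$ be an integer such that all exponents in these matrices lie in $[-h,h]^d$.

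The characters $\chi:\Lambda\to\CC^\times$ form the torus $(\CC^\times)^d$. A \emph{torsion coset} is a translate of a subtorus, possibly trivial, by a character of finite order. We use the following theorem. Finiteness is due to Laurent \cite{Lau}, and the polynomial bound can be found in \cite{AS} and \cite{Mar}.

\begin{thm}[\cite{Lau,AS,Mar}]\label{thm:torsion}
For each $d$ there is an integer $c_d$ with the following property. The common zero set in $(\CC^\times)^d$ of polynomials of degree at most $\delta$, where $\delta\geq2$, contains at most $\delta^{c_d}$ maximal torsion cosets.
\end{thm}

Set
$$N:=(2dnh)^{c_d},\qquad B:=4dnhN^2,\qquad E:=\Z^d\cap[-B,B]^d.$$
The \emph{pattern} of a character $\chi$ is the set $E\cap\ker\chi$.

\begin{lem}\label{lem:pattern}
Let $A$ be a matrix over $\Z[\Lambda]$ with at most $n$ rows and columns and with exponents in $[-h,h]^d$. If two characters $\chi$ and $\chi'$ of finite order have the same pattern, then $\rk A(\chi)=\rk A(\chi')$.
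\end{lem}
\begin{proof}
Let $Z$ be the common zero set of the $r\times r$ minors of $A$. By symmetry, it is enough to show that $\chi\in Z$ implies $\chi'\in Z$. The minors have exponents in $[-nh,nh]^d$, so up to monomial factors they are polynomials of degree at most $2dnh$. Thus $Z$ contains at most $N$ maximal torsion cosets. Let $\chi T$ be one that contains $\chi$. Let $D$ be the set of $v\in\Z^d\cap[-2nh,2nh]^d$ on which every character in $T$ is trivial, and let $\Theta$ be the group generated by $D$.

Take $v\in D$ and let $m$ be the order of $\chi(v)$. Evaluation at $v$ is constant on $\chi T$. Automorphisms of $\CC$ preserve $Z$, permute its maximal torsion cosets, and carry $\chi(v)$ to every primitive $m$-th root of unity. Hence Euler's function satisfies $\varphi(m)\leq N$. Since $\varphi(m)\geq\sqrt{m/2}$, we get $m\leq2N^2$.

Choose a basis $v_1,\dots,v_j$ of $\R\Theta$ from $D$. Let $w_i:=m_iv_i$, where $m_i$ is the order of $\chi(v_i)$. The coordinates of $w_i$ are at most $B/d$ in absolute value. So $w_i$ lies in the common pattern, and every element of $\Theta$ differs from an element of $E$ by an integer combination of the $w_i$. It follows that $\chi$ and $\chi'$ have the same kernel on $\Theta$. They are faithful characters of the same finite cyclic quotient of $\Theta$. After applying an automorphism of $\CC$ to $\chi'$, we may therefore assume that $\chi'=\chi$ on $\Theta$.

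Take an $r\times r$ minor and group its monomials by their restrictions to $T$. The minor vanishes on $\chi T$, so by linear independence of characters each group vanishes at $\chi$. Two exponents in the same group differ by an element of $D$, where $\chi$ and $\chi'$ agree. So each group also vanishes at $\chi'$, and $\chi'\in Z$.
\end{proof}

For $I=[a,b)$, let $d\Ff_L(I)$ be the rank of $\Ff_L(a\leq b')$, where $b'<b$ is sufficiently close to $b$, or sufficiently large if $b=\infty$. Let $\Sub$ be the finite set of subgroups of $\Lambda$ generated by subsets of $E$.

\begin{prop}[Supercell Formula]\label{prop:formula}
For each $I\in\Dgm$ there are integers $c_\Gamma$ such that, for every sublattice $L\subseteq\Lambda$,
$$d\Ff_L(I)=\sum_{\Gamma\in\Sub}c_\Gamma\,[\Lambda:\Gamma+L].$$
\end{prop}
\begin{proof}
Write $\partial^t$ for the boundary map of $K_t/L$. For $a\leq b$, let $\partial^{b,a}$ be $\partial^b$ followed by the projection that forgets the cells of $K_a/L$. Then
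$$\rk\Ff_L(a\leq b)=\big(\dim C_k(K_a/L)-\rk\partial^a_k\big)-\big(\rk\partial^b_{k+1}-\rk\partial^{b,a}_{k+1}\big).$$
The first bracket counts the cycles in $K_a/L$, and the second counts those that bound in $K_b/L$. Each of the four terms is the rank over $\Q$ of $A\otimes\Q[\Lambda/L]$ for a matrix $A$ as in Lemma~\ref{lem:pattern} that does not depend on $L$. After extending scalars to $\CC$, this rank is the sum of $\rk A(\chi)$ over the characters $\chi$ trivial on $L$.

Let $\Gamma_\chi$ be the group generated by the pattern of $\chi$. It is the largest member of $\Sub$ contained in $\ker\chi$, and it determines the pattern. By Lemma~\ref{lem:pattern}, there is a function $r:\Sub\to\Z$ with $\rk A(\chi)=r(\Gamma_\chi)$ for all $\chi$ of finite order. M\"obius inversion on the finite poset $\Sub$ gives integers $c_\Gamma$ with
$$\rk A(\chi)=\sum_{\Gamma\in\Sub:\ \Gamma\subseteq\ker\chi}c_\Gamma.$$
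Now sum over $\chi$. Exactly $[\Lambda:\Gamma+L]$ characters are trivial on both $\Gamma$ and $L$.
\end{proof}

Let $\Gamma\subseteq\Lambda$ be any subgroup and let $W=\R\Gamma$. For deep $L$ we have $L\cap W\subseteq\Gamma$. Then $\Gamma+L$ meets $W$ in $\Gamma$ and projects onto $\pi_W(L)$, so
\begin{equation}\label{eq:monomial}
[\Lambda:\Gamma+L]=\frac{\vol\Gamma}{\vol\Lambda}\;e_{\R\Gamma}(L).
\end{equation}
Together with Proposition~\ref{prop:formula} and Lemma~\ref{lem:order}, this justifies the next definition.

\begin{defn}
The \define{rank function} of a periodic module $\Ff$ assigns to each $I\in\Dgm$ the unique $d\Ff(I)\in\Grp_\Lambda$ whose value on deep $L$ is $d\Ff_L(I)$.
\end{defn}

Let $S=\{s_1<\cdots<s_m\}$ be a critical set for $\Ff$, and put $s_0:=s_1-1$ and $s_{m+1}:=\infty$. Abbreviate $d\Ff\big([s_i,s_j)\big)$ to $d_{i,j}$.

\begin{defn}
The \define{periodic diagram} $\tilde\Ff$ is the M\"obius inversion of $d\Ff$. Explicitly,
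\begin{align*}
\tilde\Ff\big([s_i,s_j)\big)&:=d_{i,j}-d_{i,j+1}+d_{i-1,j+1}-d_{i-1,j} &&\text{for }1\leq i<j\leq m,\\
\tilde\Ff\big([s_i,\infty)\big)&:=d_{i,m+1}-d_{i-1,m+1} &&\text{for }1\leq i\leq m,
\end{align*}
and $\tilde\Ff$ is zero elsewhere. It is the unique finitely supported map with $d\Ff(I)=\sum_{J\supseteq I}\tilde\Ff(J)$ for all $I$.
\end{defn}

The same formulas applied to $d\Ff_L$ give the ordinary persistence diagram $\tilde\Ff_L$ of the supercell.

\begin{thm}[Positivity and Invariance]\label{thm:diagram}
The periodic diagram is the unique map $\Dgm\to\Grp_\Lambda$ such that, for deep $L$,
$$\tilde\Ff(I)(L)=\tilde\Ff_L(I)\quad\text{for all }I\in\Dgm.$$
It satisfies $\tilde\Ff(I)\succeq0$ for all $I$. It does not depend on a basis of $\Lambda$, and it does not change when $\Lambda$ is replaced by a sublattice. Its shadow is invariant under isometries of $\R^d$.
\end{thm}
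\begin{proof}
Evaluation on $L$ is linear and only finitely many ranks are involved, which gives the identity. Since $\tilde\Ff_L(I)\geq0$, Lemma~\ref{lem:order} gives both positivity and uniqueness. This characterization mentions no basis. Passing to a sublattice changes neither $\Grp_\Lambda$ nor the meaning of deep. An isometry with linear part $O$ replaces each $L$ by $OL$ and each $e_W$ by $e_{OW}$, which has the same shadow.
\end{proof}

We now compare with \cite{EH}. Let $C$ be a component of $K_t/\Lambda$, and let $\Gamma_C$ be the stabilizer of any component of $K_t$ above it. The shadow monomial of $C$ is
$$\frac{\vol\Gamma_C}{\vol\Lambda}\,\nu_jR^j,\qquad j=d-\rk\Gamma_C.$$
Cut the merge tree of $K/\Lambda$ into branches by the elder rule, and cut each branch into pieces on which this monomial is constant. A piece $[s,t)$ with monomial $\mu$, on a branch born at $a$, contributes $\mu$ to $[a,t)$ and $-\mu$ to $[a,s)$. Empty intervals are discarded. The sum of these contributions, listed separately for each power of $R$, is the periodic barcode of Edelsbrunner and Heiss.

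\begin{prop}\label{prop:zero}
For $k=0$, the shadow of $\tilde\Ff$ is the periodic barcode of \cite{EH}.
\end{prop}
\begin{proof}
Let $u\leq v$. There are $[\Lambda:\Gamma_C+L]$ components of $K_v/L$ above a component $C$ of $K_v/\Lambda$. All of them meet $K_u/L$ if $C$ meets $K_u/\Lambda$, and none do otherwise. By Equation~\ref{eq:monomial}, the shadow of the rank from $u$ to $v$ is the sum of the shadow monomials of those $C$ that meet $K_u/\Lambda$.

Now add up the barcode of \cite{EH} over the intervals containing $[u,v]$. A piece contributes $\mu$ if $a\leq u$ and $s\leq v<t$, and zero otherwise. This is the same sum. The claim follows from the uniqueness of M\"obius inversion.
\end{proof}

\begin{ex}\label{ex:loops}
Let $d\geq2$, $k=1$, and $\Lambda=\Z^d$. At time $0$, take the cubical grid $\R^d$ with a loop attached at every vertex. Its first homology is $\Q[\Lambda]=\Q[x_1^{\pm1},\dots,x_d^{\pm1}]$. At time $1$, attach one orbit of discs along the class of some $P\in\Z[\Lambda]$. Let $z\in\Grp_\Lambda$ record the dimension of the cokernel of $P$ on $\Q[\Lambda/L]$. Then
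$$\tilde\Ff\big([0,1)\big)=e_{0}-z,\qquad\tilde\Ff\big([0,\infty)\big)=z+d\,e_{\R^d}.$$
\begin{itemize}
\item If $P=x_1-1$, the discs join the loops into parallel tubes. Here $z=e_W$, where $W$ is the first coordinate axis. Its shadow $\nu_{d-1}R^{d-1}$ is asymptotic to the number of tubes that meet a ball of radius $R$.
\item If $P=x_1+x_2-1$, a character of finite order kills $P$ exactly when $x_1=\bar x_2=e^{\pm i\pi/3}$. Here $z=2e_W$, where $W$ is the plane of the first two coordinates.
\end{itemize}
In both cases $\tilde\Ff\big([0,1)\big)$ has a negative coefficient and is positive in $\Grp$.
\end{ex}

\begin{ex}\label{ex:charp}
Keep $P=x_1+x_2-1$, but use a field of characteristic $p$. Let $L=m\Lambda$, where $m=p^i(q-1)$ and $q=p^j$. The common roots of $x^m-1$ and $(1-x)^m-1$ are the elements of $\mathbb F_q\setminus\{0,1\}$, each with multiplicity $p^i$ in both. The cokernel of $P$ therefore has dimension $m^{d-2}(m-p^i)$.

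An element of $\Grp_\Lambda$ evaluates on $m\Lambda$ to a polynomial in $m$. Suppose one polynomial gave this dimension for all multiples $m$ of some $m_0$. For each large $i$, infinitely many $j$ make $m$ a multiple of $m_0$. The polynomial would then equal $m^{d-2}(m-p^i)$ for every large $i$, which is impossible. So no diagram with values in $\Grp_\Lambda$ describes the deep supercells in characteristic $p$.
\end{ex}

\section{Computation}

The periodic diagram is defined by deep supercells, whose index may be enormous. We show that small supercells already determine it. Keep the notation of the previous section and set $M:=(2dB+1)^d$.

Each $\Gamma\in\Sub$ contains vectors of $E$ that form a basis of $\R\Gamma$. Their closed parallelepiped lies in $[-dB,dB]^d$. It contains a basis of $\Gamma$, and it contains a representative of each coset of $\Gamma$ in $\bar\Gamma:=\Lambda\cap\R\Gamma$. Hence
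\begin{equation}\label{eq:bounds}
|E|\leq M,\qquad|\Sub|\leq M^d,\qquad[\bar\Gamma:\Gamma]\leq M.
\end{equation}

\begin{lem}\label{lem:small}
Every character of finite order has the same pattern as a character of order at most $2M^2$.
\end{lem}
\begin{proof}
Given $\chi$, let $\Gamma=\Gamma_\chi$, write $\Lambda=\bar\Gamma\oplus C$, and split each vector as $v=v'+v''$ accordingly. Choose a prime $p$ with $M<p\leq2M$. If $v\in E\setminus\bar\Gamma$, then $v''\notin pC$. Otherwise $\Gamma+\Z v\in\Sub$ would have index at least $p$ in its saturation, contradicting Equation~\ref{eq:bounds}.

There are fewer than $p$ such vectors, so some linear form $\ell$ on $C/pC$ is nonzero on all of their components $v''$. Let
$$\chi'(v):=\chi(v')\,e^{2\pi i\,\ell(v'')/p}.$$
The restriction of $\chi$ to $\bar\Gamma$ has order at most $M<p$. So $\chi'$ has order at most $2M^2$, and it takes no value $1$ on $E\setminus\bar\Gamma$. Neither does $\chi$, and the two characters agree on $\bar\Gamma$.
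\end{proof}

\begin{thm}\label{thm:compute}
Fix $d$. Given the boundary matrices of $K$ and the order of the values of a filter, one can compute rational numbers $c_{I,\Gamma}$ such that
$$\tilde\Ff(I)=\sum_{\Gamma\in\Sub}c_{I,\Gamma}\,\frac{\vol\Gamma}{\vol\Lambda}\,e_{\R\Gamma}
\qquad\text{and}\qquad
\tilde\Ff_L(I)=\sum_{\Gamma\in\Sub}c_{I,\Gamma}\,[\Lambda:\Gamma+L]$$
for every $I$ and every sublattice $L$. The time is polynomial in $n$, $h$, and the bit length of the coefficients.
\end{thm}
\begin{proof}
The number $M$ is polynomial in $n$ and $h$. List $\Sub$ by adjoining vectors of $E$ one at a time, using Hermite normal forms to discard repetitions. Also list the polynomially many sublattices $L$ of index at most $2M^2$, and compute each $\tilde\Ff_L$ by Gaussian elimination over $\Q$. For each of the $O(n^2)$ intervals with endpoints in $S\cup\{\infty\}$, solve the second identity, restricted to these $L$, as a linear system in the $c_{I,\Gamma}$. By Proposition~\ref{prop:formula}, there is a solution that is valid for all $L$. We must show that every solution is.

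Let $(b_\Gamma)$ be the difference of two solutions, and put $\beta(\chi):=\sum_{\Gamma\subseteq\ker\chi}b_\Gamma$. The sum of $\beta$ over the characters trivial on $L$ is $\sum_\Gamma b_\Gamma[\Lambda:\Gamma+L]$. So $\beta$ sums to zero over every group of characters of order at most $2M^2$. The generators of a cyclic group of characters share a kernel, and hence a value of $\beta$. By induction on the order, $\beta$ vanishes on all characters of order at most $2M^2$. Since $\beta(\chi)$ depends only on the pattern of $\chi$, Lemma~\ref{lem:small} shows that it vanishes on all characters of finite order. This proves the second identity for all $L$. The first follows from Equation~\ref{eq:monomial} and Theorem~\ref{thm:diagram}.
\end{proof}

\section{Stability}

We first treat periodic modules over one lattice, following the three steps of \cite{MP}: a box inequality, a matching for nearby modules, and interpolation. We then remove the common lattice. For $I\in\Dgm$ and $\mu\geq0$, let
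$$\square_\mu I:=\{J\in\Dgm:\|I-J\|\leq\mu\}.$$

\begin{lem}[Box Lemma]\label{lem:box}
Let $\Ff$ and $\Gf$ be $\ee$-interleaved periodic modules over $\Lambda$. If $|I|>2(\mu+\ee)$, then
$$\sum_{J\in\square_\mu I}\tilde\Ff(J)\preceq\sum_{J\in\square_{\mu+\ee}I}\tilde\Gf(J).$$
\end{lem}
\begin{proof}
For each $L$, the same inequality holds between the integer valued diagrams $\tilde\Ff_L$ and $\tilde\Gf_L$. This is the Box Lemma of \cite{CSEH,MP}. It is stated in \cite{MP} for half-open boxes, and our form follows by letting the radius decrease to $\mu$. By Theorem~\ref{thm:diagram}, the right side minus the left side is nonnegative on deep $L$. Apply Lemma~\ref{lem:order}.
\end{proof}

\begin{lem}[Easy Matching]\label{lem:easy}
Let $\Ff$ be a periodic module with a critical set whose distinct points are at least $\rho>0$ apart. If $\Gf$ is $\ee$-interleaved with $\Ff$ and $4\ee<\rho$, then $d_B(\tilde\Ff,\tilde\Gf)\leq\ee$.
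\end{lem}
\begin{proof}
The intervals $I$ with $\tilde\Ff(I)\neq0$ have length at least $\rho$ and are at least $\rho$ apart. For each of them, two applications of Lemma~\ref{lem:box} give
$$\tilde\Ff(I)\preceq\sum_{J\in\square_\ee I}\tilde\Gf(J)\preceq\sum_{J\in\square_{2\ee}I}\tilde\Ff(J)=\tilde\Ff(I).$$
Put $\gamma(I,J):=\tilde\Gf(J)$ for these $I$ and for $J\in\square_\ee I$, and let $\gamma$ be zero elsewhere. By positivity $\gamma\succeq0$, and its row sums are the values of $\tilde\Ff$. The boxes $\square_\ee I$ are disjoint, so the column sum at $J$ is $\tilde\Gf(J)$ if $J$ lies in one of them and zero otherwise. Finally, suppose $|J|>2\ee$ and $\tilde\Gf(J)\neq0$. Lemma~\ref{lem:box} gives $0\preceq\tilde\Gf(J)\preceq\sum_{I\in\square_\ee J}\tilde\Ff(I)$. This sum is then nonzero, so $J$ does lie in one of the boxes.
\end{proof}

\begin{prop}\label{prop:filters}
If $\Ff$ and $\Gf$ are the periodic modules of two filters $f$ and $g$ on $K$, then $d_B(\tilde\Ff,\tilde\Gf)\leq\|f-g\|_\infty$.
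\end{prop}
\begin{proof}
Let $\ee=\|f-g\|_\infty$ and take the family $\Ff^t$ of Proposition~\ref{prop:interp}. By Lemma~\ref{lem:easy}, each $t$ has a neighborhood on which $d_B(\tilde\Ff^s,\tilde\Ff^t)\leq\ee|s-t|$. Let $t^*$ be the supremum of the set of $t$ with $d_B(\tilde\Ff^0,\tilde\Ff^t)\leq\ee t$. The neighborhood of $t^*$ and Proposition~\ref{prop:triangle} show first that $t^*$ belongs to this set, and then that $t^*=1$.
\end{proof}

The Wasserstein stability of \cite{EH} also extends to every degree, although we do not estimate its constant. For a finitely supported $Y:\Dgm\to\R$, define the $1$-Wasserstein norm in its dual form: $\|Y\|_1$ is the supremum of $\sum_I\phi(I)Y(I)$ over all $\phi$ with $|\phi(I)|\leq|I|$ and $|\phi([a,b))-\phi([a',b'))|\leq|a-a'|+|b-b'|$. The argument is that of Skraba and Turner \cite{ST}.

\begin{prop}
For each periodic complex $K$ there is a constant $C$ such that, for all filters $f$ and $g$,
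$$\sum_W\big\|\tilde\Ff(\cdot)_W-\tilde\Gf(\cdot)_W\big\|_1\leq C\sum_{\sigma}|f(\sigma)-g(\sigma)|,$$
where $\sigma$ runs over the orbits of cells.
\end{prop}
\begin{proof}
Consider an enumeration $\sigma_1,\dots,\sigma_n$ of the orbits such that $\sigma_i\mapsto i$ is a filter. Let $m_{ij}$ be the value of its periodic diagram on $[i,j)$. If $f$ is nondecreasing along the enumeration, then $\tilde\Ff$ is obtained by placing each $m_{ij}$ on $[f(\sigma_i),f(\sigma_j))$. Here $f(\sigma_\infty)=\infty$, and empty intervals are discarded. Let $C$ be the maximum of $\sum_{i,j,W}|(m_{ij})_W|$ over the finitely many such enumerations. The inequality then holds whenever $f$ and $g$ are nondecreasing along the same one.

In general, cut the segment from $f$ to $g$ at the finitely many points where the order of the values changes. On each piece, sort the orbits by their values at an interior point and break ties by dimension. This enumeration serves for both ends of the piece. Add the resulting inequalities.
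\end{proof}

It remains to compare functions whose lattices are unrelated. The point is that two such functions can be close only if both are nearly constant in the directions in which the lattices disagree.

\begin{thm}[Bottleneck Stability]\label{thm:main}
Let $f,g:\R^d\to\R$ be tame functions, periodic for arbitrary lattices $\Lambda_1$ and $\Lambda_2$. Let $\Ff$ and $\Gf$ be their periodic modules in any degree $k$. Then
$$d_B(\tilde\Ff,\tilde\Gf)\leq\|f-g\|_\infty.$$
In particular, the bottleneck distance between the periodic diagrams of two periodic point sets is at most their Hausdorff distance.
\end{thm}
\begin{proof}
Let $\ee=\|f-g\|_\infty$.

\emph{Step 1: a common lattice.} Suppose $\Lambda_1=\Lambda_2$. Choose a periodic triangulation of $\R^d$ such that $f$ and $g$ vary by at most $\delta$ on each simplex. The filters $f'(\sigma):=\max_\sigma f$ and $g'(\sigma):=\max_\sigma g$ differ by at most $\ee$. Their periodic modules are $\delta$-interleaved with $\Ff$ and $\Gf$, respectively. For small $\delta$, Lemma~\ref{lem:easy} and Propositions~\ref{prop:filters} and~\ref{prop:triangle} give $d_B(\tilde\Ff,\tilde\Gf)\leq\ee+2\delta$. Let $\delta$ tend to zero.

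\emph{Step 2: aligning the lattices.} In general, let $\Omega$ be the closure of $\Lambda_1+\Lambda_2$. Its identity component is a linear subspace $V$, and its image under $\pi:=\pi_V$ is a lattice in $V^\perp$. Both $\pi\Lambda_1$ and $\pi\Lambda_2$ have finite index in $\pi\Omega$. Counting ranks shows that $V$ is rational for both $\Lambda_1$ and $\Lambda_2$.

If $y=x+\lambda_1+\lambda_2$ with $\lambda_i\in\Lambda_i$, then $f(x)-g(y)=f(x+\lambda_1)-g(x+\lambda_1)$. By continuity,
\begin{equation}\label{eq:flat}
|f(x)-g(y)|\leq\ee\quad\text{whenever }y-x\in V.
\end{equation}
Keep $V$ fixed, and replace each $\Lambda_i$ by its intersection with $\pi^{-1}(\pi\Lambda_1\cap\pi\Lambda_2)$. The diagrams do not change, and now $\pi\Lambda_1=\pi\Lambda_2$.

Suppose $L\subseteq\Lambda_1$ and $L'\subseteq\Lambda_2$ are sublattices with $\pi L=\pi L'$. Extend bases of $L\cap V$ and $L'\cap V$ by lifts of one basis of $\pi L$. This gives a linear automorphism $\tau$ with $\tau L=L'$ and $\pi\tau=\pi$. The function $g\circ\tau$ is $L$-periodic, and $\|f-g\circ\tau\|_\infty\leq\ee$ by Equation~\ref{eq:flat}. Therefore
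\begin{equation}\label{eq:cross}
\Ff_L\text{ and }\Gf_{L'}\text{ are $\ee$-interleaved whenever }\pi L=\pi L'.
\end{equation}

\emph{Step 3: long intervals.} Let $\Grp^V$ be the span of the $e_W$ with $W\supseteq V$. We claim that $\tilde\Ff(I)$ and $\tilde\Gf(I)$ lie in $\Grp^V$ whenever $I=[a,b)$ has $|I|>2\ee$. By symmetry, it is enough to consider $x:=\tilde\Ff(I)$.

Suppose some $U$ in the support of $x$ does not contain $V$. Since $U$ is rational, there is a linear form $\ell$, integer valued on $\Lambda_1$, that vanishes on $U$ but not on $V$. Let $x'$ be the part of $x$ supported on subspaces of $\ker\ell$. It is nonzero, and its leading subspaces are leading for $x$, so $x'\succeq0$. By Lemma~\ref{lem:order} and Theorem~\ref{thm:diagram}, there is a sublattice $L_0\subseteq\Lambda_1$ such that $x'(L_0)>0$ and $x(L)=\tilde\Ff_L(I)$ for all $L\subseteq L_0$.

For a prime $p$, let $L_p:=\{v\in L_0:\ell(v)\in p\Z\}$. For a fixed rational $W$ and large $p$, the index $[L_0:L_p+(L_0\cap W)]$ is $p$ if $W\subseteq\ker\ell$ and $1$ otherwise. Equation~\ref{eq:index} then gives
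$$\pi L_p=\pi L_0\qquad\text{and}\qquad\tilde\Ff_{L_p}(I)=x(L_0)+(p-1)\,x'(L_0).$$
So these multiplicities are unbounded. On the other hand, apply (\ref{eq:cross}) to $L_p$ and the fixed lattice $L':=\Lambda_2\cap\pi^{-1}(\pi L_0)$. Since $a+2\ee<b$,
$$\tilde\Ff_{L_p}(I)\leq\rk\Ff_{L_p}(a\leq a+2\ee)\leq\dim\Gf_{L'}(a+\ee).$$
This bound does not depend on $p$, and the contradiction proves the claim.

\emph{Step 4: the matching.} Take $\tau$ as in Step 2 for the pair $\Lambda_1,\Lambda_2$. The function $g\circ\tau$ is tame, and its periodic module is $L\mapsto\Gf_{\tau L}$. Define a linear map $\tau^*:\Grp\to\Grp$ by
$$\tau^*e_W:=j_W\,e_{\tau^{-1}W},$$
where $j_W>0$ is the factor by which the induced map $\R^d/\tau^{-1}W\to\R^d/W$ scales volume. This is an order automorphism of $\Grp$. It satisfies $(\tau^*x)(L)=x(\tau L)$ for $x\in\Grp_{\Lambda_2}$, so the periodic diagram of $g\circ\tau$ is $\tau^*\tilde\Gf$. Because $\tau$ induces the identity on $\R^d/V$, the map $\tau^*$ fixes $\Grp^V$ pointwise.

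Let $\ee'>\ee$. Step 1, applied to $f$ and $g\circ\tau$, gives an $\ee'$-matching $\gamma$ between $\tilde\Ff$ and $\tau^*\tilde\Gf$. Replace $\gamma(I,J)$ by zero whenever both $|I|$ and $|J|$ are at most $2\ee'$. The result is still an $\ee'$-matching. Each remaining entry lies between $0$ and the multiplicity of an interval longer than $2\ee$. By Step 3 and Lemma~\ref{lem:ideal}, every entry lies in $\Grp^V$ and is fixed by $\tau^*$. Applying the inverse of $\tau^*$ to the conditions on the column sums shows that $\gamma$ is also an $\ee'$-matching between $\tilde\Ff$ and $\tilde\Gf$. Hence $d_B(\tilde\Ff,\tilde\Gf)\leq\ee$.

The statement about point sets follows because the Hausdorff distance between two sets is the sup norm of the difference of their distance functions.
\end{proof}

\end{document}
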